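\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\stmt}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\par\smallskip}

\begin{document}

\title{Optimal Short-Time Separation of the Eigen-Modes of a Quantum System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical probe usually excites several eigen-modes at once, and their energies must often be read from a short and noisy record. The generalized independent component analysis of Wu and Zhai does this by unmixing the detector signals. It needs whole oscillation periods and one detector per mode, and it has no error bound. Here we determine the best possible scaling of the accuracy, for any number $N$ of modes and $M$ of detectors. For a generic mixture recorded over a short time $T$ at noise level $\epsilon$, the optimal frequency error is of order $\epsilon T^{-p}$. The exponent is $p=N+2\lceil N/M\rceil$ for undamped modes and $p=N+\max(3,\lceil 3N/M\rceil)$ for damped modes. The undamped limit is reached by solving one $N\times N$ eigenvalue problem. The gain over general spectral estimation comes from the fact that each mode has one phase, shared by all detectors. With $N$ detectors, using this fact lowers the undamped exponent from $2N+1$ to $N+2$. We prove matching upper and lower bounds and work out the example of collective modes of cold atoms.
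\end{abstract}

\maketitle

The energy of an eigen-mode is measured through the frequency at which it oscillates. A long record shows each frequency as a separate Fourier peak. Once the record is shorter than the beat periods, the peaks merge, and small changes in the data cause large changes in the fitted frequencies. Recording several observables helps, because each one sees a different mixture of the same modes. This letter determines how much it helps, and gives methods that reach the limit.

We first recall the approach of Wu and Zhai \cite{WZ}, who treat the task as a ``cocktail party problem''. There are $N$ sources $s_i(t)$ and $M$ detectors. The detector signals form a vector
\begin{equation}
x(t)=c+\sum_{i=1}^N a_i s_i(t),\quad s_i=e^{-\gamma_i t}\cos(\omega_i t+\phi_i). \label{standing}
\end{equation}
The background $c$ and the columns $a_i$ of the real mixing matrix $A$ are unknown. We call such modes \textit{standing waves}, since $\phi_i$ is common to all detectors. This form holds whenever the Hamiltonian and the observables are real in a common basis and the excited gaps are distinct. Then $a_i$ lists matrix elements of the observables, and $\phi_i$ comes from a coherence of the initial state. The s-ICA method of Ref.~\cite{WZ} searches for combinations of detectors whose cumulants are those of a pure cosine. It requires $M\ge N$ and a window containing whole periods, which is found by iteration. Its accuracy is demonstrated on a simulated example.

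Rigorous bounds are available for general spectral estimators such as ESPRIT and the matrix pencil \cite{RK,HS}, whose relatives are used for eigen-energies \cite{Shen}. These methods fit
\begin{equation}
x(t)=c+\sum_{i=1}^N\Real\big(b_ie^{\lambda_it}\big),\quad \lambda_i=-\gamma_i+\ii\omega_i, \label{free}
\end{equation}
with arbitrary $b_i\in\mathbb C^M$. We call this the model with \textit{free phases}. For $D$ unresolved exponentials in one channel, the worst-case error scales as $T^{-(2D-1)}$ \cite{BGY,HL}, and random phases reduce the exponent to about $3D/2$ \cite{Wen}. For many channels and a fixed number of samples, the best bounds we know of scale as $T^{-D}$ \cite{LZGL,HL}. They assume that the $D$ amplitude vectors are linearly independent. In Eq.~\ref{standing} we have $D=2N+1$, and that assumption always fails, because $\pm\omega_i$ have parallel amplitudes. A full set of independent initial states removes the resolution problem \cite{FER}, but here there is only one trajectory.

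Common phases have been exploited in vibration analysis \cite{CZ} and array processing \cite{HR}. Uniqueness without noise has been studied both for free phases \cite{WaxZ} and for mixtures like Eq.~\ref{standing} \cite{DL,DDL}. In particular, when $A$ has rank $N$, it is known that $N+O(1)$ exact samples generically suffice \cite{DDL}. The main result of this work is the optimal error in the presence of noise, for every $M$ and $N$, with or without damping.

\textit{Short-Time Law.} We consider four models: standing waves or free phases, each either undamped ($\gamma_i=0$) or damped (unknown $\gamma_i>0$). The number $N\ge2$ is known, the $\omega_i$ are positive and distinct, and all amplitude vectors are nonzero. The real parameters other than $c$ are collected in $\theta$. A property is \textit{generic} if it holds outside the zero set of a nonzero analytic function of $\theta$, and hence on an open set of full measure.

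The data are $y_m=x(mT/n)+\xi_m$ for $m=0,\dots,n-1$. We allow two kinds of noise. Bounded noise is arbitrary subject to $|\xi_m|\le\epsilon$. Gaussian noise has independent centered entries of variance $\sigma^2$, and then we set $\epsilon=\sigma/\sqrt n$. The best accuracy achievable on a set $\mathcal U$ of parameters is
\begin{equation}
\mathcal R(\mathcal U)=\inf_{\hat\omega}\ \sup_{\theta\in\mathcal U,\,c}\ \mathbb E\max_i|\hat\omega_i-\omega_i|,
\end{equation}
where frequencies are sorted and the infimum runs over all estimators. For bounded noise, $\mathbb E$ is replaced by the worst case. Below, $K$ and $T_0\le1$ are positive constants that may change from line to line and never depend on $T$, $n$ or $\epsilon$.

\stmt{Theorem 1.} Take any of the four models, with $p$ given in Table~\ref{tab}. For generic $\theta_0$ and every sufficiently small closed ball $\mathcal U$ around it,
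\begin{equation}
K^{-1}\min(1,\epsilon T^{-p})\le\mathcal R(\mathcal U)\le K\min(1,\epsilon T^{-p}) \label{law}
\end{equation}
for all $T\le T_0$, $n\ge p+1$ and $\epsilon>0$.
\smallskip

\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline
 & Free phases & Standing waves\\
\hline
Undamped & $2N+\lceil N/M\rceil$ & $N+2\lceil N/M\rceil$\\
\quad at $M=N$ & $2N+1$ & $N+2$\\
\hline
Damped & $2N+\lceil 2N/M\rceil$ & $N+\max(3,\lceil 3N/M\rceil)$\\
\quad at $M=N$ & $2N+2$ & $N+3$\\
\hline
\end{tabular}
\caption{The optimal exponent $p$ in the error $\epsilon T^{-p}$. For $M=1$ the two columns describe the same single-channel problem.}
\label{tab}
\end{table}

Thus a small target error $\Delta$ costs of order $\sigma^2\Delta^{-2}T^{-2p}$ samples. For $N$ undamped modes and $N$ detectors, the standing-wave structure saves a factor of order $T^{-2(N-1)}$. The lower bound holds even for a method that is told $\mathcal U$. The methods in Theorems 2 and 4 do not need this information.

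All our estimators start from block means. For an integer $q<n$, put $n_b=\lfloor n/(q+1)\rfloor$ and $h=n_bT/n$. Let $Y_0,\dots,Y_q$ be the averages of consecutive blocks of $n_b$ samples, and let $\bar\xi$ be the largest norm of their noise. Then
\begin{equation}
\frac{T}{2(q+1)}\le h\le\frac{T}{q+1},\qquad \mathbb E\bar\xi^2\le2(q+1)^2M\epsilon^2, \label{blocks}
\end{equation}
and $\bar\xi\le\epsilon$ for bounded noise. Only variances enter here, so the upper bounds hold for any uncorrelated centered noise. We use the differences
\begin{equation*}
(\nabla Y)_j=\frac{Y_{j+1}-Y_j}{h},\quad (LY)_j=\frac{2Y_j-Y_{j+1}-Y_{j-1}}{h^2}.
\end{equation*}
Without noise, $(\nabla^kY)_j$ is a weighted average of $x^{(k)}$ over $[0,T]$. It therefore tends to $x^{(k)}(0)$ as $T\to0$, uniformly in $n$.

\textit{Standing-Wave Pencil.} Consider undamped standing waves, and write $U=\mathrm{diag}(\omega_i^2)$ and $s=(s_1,\dots,s_N)^{\mathsf T}$. Define
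\begin{equation}
O_j=\begin{pmatrix}A\\ AU\\ \vdots\\ AU^{j-1}\end{pmatrix},\quad C_k=\big(s'(0),\dots,s^{(k)}(0)\big).
\end{equation}
Let $\nu$ and $\kappa$ be the smallest integers for which $O_\nu$ and $C_\kappa$ have rank $N$. The Vandermonde determinant gives $\nu\le N$. Also $\kappa\le2N$, since any combination of the $s_i'$ obeys a differential equation of order $2N$.

The generic values are
\begin{equation}
\nu=\lceil N/M\rceil,\qquad\kappa=N. \label{generic}
\end{equation}
Smaller values are excluded by the sizes of the matrices, so it suffices to find one example of each. For $\nu$, take the $a_i$ to be coordinate vectors, with at most $\lceil N/M\rceil$ modes per detector. Then $O_\nu$ splits into Vandermonde blocks. For $\kappa$, note that $\det C_N$ is the Wronskian of $s_1',\dots,s_N'$ at $t=0$. The Wronskian of linearly independent analytic functions has isolated zeros, and shifting the time origin only changes the phases.

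The method is as follows. Take $q=2\nu+\kappa$ and form two $M\nu\times\kappa$ matrices, $H_0$ and $H_1$, with vector entries
\begin{equation}
(H_l)_{jk}=(L^{j+l}\nabla^kY)_\nu,\quad 0\le j<\nu,\ \ 1\le k\le\kappa.
\end{equation}
Let the columns of $P$ and $V$ be the $N$ leading left and right singular vectors of $H_0$. Compute the eigenvalues $\hat u_i$ of $(P^{\mathsf T}H_0V)^{-1}P^{\mathsf T}H_1V$, and return
\begin{equation}
\hat\omega_i=\frac2h\arcsin\frac{h\sqrt{\hat u_i}}{2}.
\end{equation}
To define the output for all data, we project $\hat u_i$ onto $[0,4/h^2]$, cap $\hat\omega_i$ at any known bound on the frequencies, and return zero if the inverse does not exist.

This follows the pattern of the pencil and realization algorithms \cite{HS,JP}, with rows advancing by two derivatives and columns by one. For standing waves this arrangement has rank $N$ instead of $2N$.

\stmt{Theorem 2.} For every undamped standing wave, all $T\le T_0$ and all $n>2\nu+\kappa$,
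\begin{equation}
\max_i|\hat\omega_i-\omega_i|\le K\min\big(1,\bar\xi\,T^{-(2\nu+\kappa)}\big). \label{upper}
\end{equation}
The same $\nu$, $\kappa$, $K$ and $T_0$ work for all nearby parameters.

\pf The block means of $s_i$ form a sampled sinusoid of frequency $\omega_i$. So $L$ multiplies them by $u_i=(4/h^2)\sin^2(\omega_ih/2)$, while $\nabla$ removes $c$. With $\tilde U=\mathrm{diag}(u_i)$ we have exactly
\begin{equation}
H_l=\tilde O\tilde U^l\tilde C+E_l,\quad \|E_l\|\le e\equiv\sqrt{\nu\kappa}\,(2/h)^q\,\bar\xi. \label{factor}
\end{equation}
Here $\tilde O$ is $O_\nu$ with $U$ replaced by $\tilde U$, and $\tilde C_{ik}$ is $\nabla^k$ of the block means of $s_i$ at index $\nu$. As $T\to0$, these matrices tend to $O_\nu$ and $C_\kappa$. Hence for $T\le T_0$ the gaps between the $u_i$ are bounded below, and so is the product $\tau$ of the $N$th singular values of $\tilde O$ and $\tilde C$.

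Suppose $e\le\tau/4$. The matrix $H_0$ is within $e$ of a matrix of rank $N$, so $\|(1-PP^{\mathsf T})H_0\|\le e$ and $\|(1-PP^{\mathsf T})\tilde O\tilde C\|\le2e$. Every unit vector in the range of $\tilde O$ therefore lies within $2e/\tau\le1/2$ of the range of $P$. It follows that $P^{\mathsf T}$ reduces the $N$th singular value of $\tilde O$ by a factor no smaller than $\sqrt3/2$. The same holds for $\tilde C$ and $V$. Thus
\begin{equation*}
P^{\mathsf T}H_lV=(P^{\mathsf T}\tilde O)(\tilde U^l+F_l)(\tilde CV),\quad\|F_l\|\le\frac{4e}{3\tau}\le\frac13 .
\end{equation*}
As in Ref.~\cite{HL}, we work in the basis where the noiseless matrix is diagonal. The $\hat u_i$ are the eigenvalues of
\begin{equation*}
\tilde U+(1+F_0)^{-1}(F_1-F_0\tilde U),
\end{equation*}
and the second term has norm at most $2(1+\|\tilde U\|)e/\tau$. By the Bauer--Fike theorem \cite{BF}, the eigenvalues lie in discs of this radius around the $u_i$. When the discs are disjoint, each contains exactly one eigenvalue, by continuity. This proves Eq.~\ref{upper} when $\bar\xi T^{-q}$ is below a small constant. Otherwise the cap on $\hat\omega_i$ proves it. \done

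In particular, the method is exact on noiseless data, however short the window.

\textit{Limits on Any Method.} Our lower bounds use Le Cam's two-point argument \cite{Tsy}, in the following form.

\stmt{Lemma 1.} Let $\theta(\eta)$, $0\le\eta\le\eta_0$, be a curve in $\mathcal U$ starting at $\theta_0$, with signals $x_\eta$. Suppose that some frequency moves by at least $\eta/K$, and that
\begin{equation}
|x_\eta'(t)-x_0'(t)|\le K\eta\,t^{p-1},\qquad0\le t\le1. \label{curve}
\end{equation}
Then the lower bound in Eq.~\ref{law} holds. For bounded noise, any method that is exact on the noiseless signals $x_\eta$ has a worst-case error at least this large at $\theta_0$ itself.

\pf Choose the backgrounds so that the signals agree at $t=0$, and take $\eta=\min(\eta_0,\epsilon/(KT^p))$. The signals then differ by at most $\epsilon$ on $[0,T]$. For bounded noise, the noiseless $x_\eta$ is an admissible noisy record of $x_0$, which gives both claims. For Gaussian noise, the relative entropy of the two records is at most $n\epsilon^2/(2\sigma^2)=1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. The two expected errors therefore sum to at least half of the frequency shift. \done

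\stmt{Theorem 3.} (a) At an undamped standing wave, suppose there are real vectors $z$ and $w$ with $O_{\nu-1}z=0$, $w^{\mathsf T}C_{\kappa-1}=0$ and $z_iw_i\ne0$ for some $i$. Then Lemma 1 applies with $p=2\nu+\kappa$. This condition holds generically, whenever $\nu=1$, and whenever all $\phi_i=0$.

(b) In the undamped model with free phases, Lemma 1 applies at every point with $p=2N+\lceil N/M\rceil$.

\pf (a) We couple the modes by a perturbation of rank one. Let $v_\eta$ solve $v_\eta''=-(U+\eta zw^{\mathsf T})v_\eta$ with the initial data of $v_0=s'$, and set $x_\eta'=Av_\eta$. For small $\eta$ the matrix has real eigenvectors and simple positive eigenvalues $\omega_i^2+\eta z_iw_i+O(\eta^2)$. Diagonalizing it shows that $x_\eta$ is a nearby standing wave, and that one frequency moves linearly in $\eta$.

With $G(t)=U^{-1/2}\sin(U^{1/2}t)$, variation of constants gives
\begin{equation}
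v_\eta(t)=v_0(t)-\eta\int_0^tG(t-t')z\;w^{\mathsf T}v_\eta(t')\,dt'. \label{duhamel}
\end{equation}
The choice of $w$ gives $w^{\mathsf T}v_0=O(t^{\kappa-1})$. Applying $w^{\mathsf T}$ to Eq.~\ref{duhamel} and using Gronwall's inequality, we get the same bound for $w^{\mathsf T}v_\eta$, uniformly in $\eta$. The choice of $z$ gives $AG(t)z=O(t^{2\nu-1})$. Applying $A$ to Eq.~\ref{duhamel} now yields Eq.~\ref{curve} with $p=2\nu+\kappa$.

Nonzero null vectors $z$ and $w$ exist because $\nu$ and $\kappa$ are minimal. If $\nu=1$, then $z$ is arbitrary and the condition holds. In the other two cases $w$ has no zero entry. Indeed, generically $\kappa=N$, and each maximal minor of $C_{N-1}$ is a nonzero Wronskian. If all $\phi_i=0$, the odd derivatives of $s$ vanish at $t=0$, so $\kappa=2N$. Then $\sum_iw_i\omega_i^{2j}=0$ for $j=1,\dots,N-1$, and the Vandermonde determinant excludes a zero entry.

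(b) We include the damped case for later use. Let
\begin{equation*}
Q(\zeta)=\prod_i(\zeta-\lambda_i)(\zeta-\bar\lambda_i),\qquad r=p-2N.
\end{equation*}
Consider real polynomials $R$ of degree below $2N$, restricted to be even in the undamped case. They have $N$ or $2N$ coefficients, which in either case is more than $M(r-1)$. So some $R\ne0$ satisfies $R(\partial_t)x_0'=O(t^{r-1})$. Let $x_\eta'$ solve $(Q+\eta R)(\partial_t)x_\eta'=0$ with the same first $2N$ Taylor coefficients as $x_0'$. Then
\begin{equation*}
(Q+\eta R)(\partial_t)(x_\eta'-x_0')=-\eta R(\partial_t)x_0'
\end{equation*}
with zero initial data. Hence the difference is $O(\eta t^{2N+r-1})$, which is Eq.~\ref{curve}. The root $\lambda_i$ moves at the rate $-R(\lambda_i)/Q'(\lambda_i)$, and this is nonzero for some $i$ because $\deg R<2N$. In the undamped case, $Q+\eta R$ is a real polynomial in $\zeta^2$ with simple negative roots, so the modes stay undamped. \done

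Theorems 2 and 3(a), with Eqs.~\ref{blocks} and \ref{generic}, prove Theorem 1 for undamped standing waves. Part (b) shows that a sharper analysis of the general estimators cannot give the same gain. Prony's method, ESPRIT and unconstrained fitting, when set up to recover every noiseless signal of the form Eq.~\ref{free}, fall under Lemma 1. With bounded noise their exponent is at least $2N+\lceil N/M\rceil$, even when the true signal is a standing wave.

\textit{Fitting the Block Means.} We next give an estimator for all four models, which also returns amplitudes and damping rates. It is controlled by the map
\begin{equation}
J_\ell(\theta)=\big(x'(0),\dots,x^{(\ell)}(0)\big).
\end{equation}

\stmt{Lemma 2.} In each model, the differential $dJ_p$ is generically injective.
\smallskip

We prove this below, after drawing its consequences. Let $\hat\theta$ be a least-squares fit of $(\theta,c)$ to $Y_0,\dots,Y_q$, with $\theta$ restricted to a compact set containing the true value $\theta_*$. The fitted and the true noiseless block means differ by at most $2\sqrt{q+1}\,\bar\xi$. Let $\tilde J_\ell(\theta)$ be the list of noiseless differences $(\nabla^kY)_0$ for $k=1,\dots,\ell$. Then
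\begin{equation}
|\tilde J_\ell(\hat\theta)-\tilde J_\ell(\theta_*)|\le K\bar\xi\,T^{-\ell},\qquad\ell\le q. \label{fit}
\end{equation}
As $T\to0$, the map $\tilde J_\ell$ and its first derivatives tend to those of $J_\ell$, uniformly on compact sets.

Take $\theta_0$ where $dJ_p$ is injective, a small ball $\mathcal U$ around it, and $T\le T_0$. Throughout $\mathcal U$, the matrix $d\tilde J_p$ differs from $dJ_p(\theta_0)$ by at most half the least singular value of the latter. Integrating along a segment gives
\begin{equation}
|\theta-\theta'|\le K|\tilde J_p(\theta)-\tilde J_p(\theta')|,\qquad\theta,\theta'\in\mathcal U. \label{lip}
\end{equation}
For the fit over $\mathcal U$ with $q=p$, Eqs.~\ref{blocks}, \ref{fit} and \ref{lip} prove all the upper bounds in Theorem 1. With one more block, the fit no longer needs to know $\mathcal U$.

\stmt{Theorem 4.} In any of the four models, let the true parameter $\theta_0$ be generic. Fit with $q=p+1$ over any fixed compact set containing $\theta_0$. If $T\le T_0$ and $\bar\xi\le T^{p+1}/K$, then
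\begin{equation}
|\hat\theta-\theta_0|\le K\bar\xi\,T^{-p},
\end{equation}
up to relabeling the modes and the symmetries $(a_i,\phi_i)\to(-a_i,\phi_i\pm\pi)$.

\pf We first show that $J_{p+1}$ determines $\theta_0$, by an argument familiar from the identifiability of differential models \cite{HOPY}. Let $\mathbb F_\ell$ be the field of functions of $\theta$ generated over $\mathbb R$ by the entries of $J_\ell$. These entries are polynomials in the coordinates of $\theta$, except that a phase enters through its sine and cosine. So all of them lie in a field of transcendence degree $\dim\theta$. By Lemma 2, $\mathbb F_p$ already has this degree. Hence every $f\in\mathbb F_{p+1}$ has a minimal polynomial $\Pi$ over $\mathbb F_p$.

Shifting the time origin defines a derivation $\mathcal D$ on functions of $\theta$, with $\mathcal Dx^{(k)}(0)=x^{(k+1)}(0)$. It maps $\mathbb F_p$ into $\mathbb F_{p+1}$. Differentiating $\Pi(f)=0$ gives
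\begin{equation*}
\mathcal Df=-\Pi^{\mathcal D}(f)/\Pi'(f)\in\mathbb F_{p+1},
\end{equation*}
where $\Pi^{\mathcal D}$ has the differentiated coefficients. So $\mathbb F_{p+1}$ is closed under $\mathcal D$, and $J_{4N}$ is a rational function of $J_{p+1}$.

Take $\theta_0$ where the denominators do not vanish. Then $J_{p+1}(\theta)=J_{p+1}(\theta_0)$ implies $J_{4N}(\theta)=J_{4N}(\theta_0)$. The difference of the two functions $x'$ obeys a linear equation of order $4N$ with zero initial data, so it vanishes. By the independence of exponentials, $\theta$ is a copy of $\theta_0$ under the listed symmetries.

By compactness, $|J_{p+1}(\theta)-J_{p+1}(\theta_0)|$ is bounded below outside the copies of $\mathcal U$. The same holds for $\tilde J_{p+1}$ when $T\le T_0$. Equation~\ref{fit} with $\ell=p+1$ thus places $\hat\theta$ in a copy of $\mathcal U$. Equation~\ref{fit} with $\ell=p$ and Eq.~\ref{lip} finish the proof. \done

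We now prove Lemma 2 for three of the models. A maximal minor of $dJ_p$ is analytic, so one point of injectivity is enough. We write $\delta$ for a first-order variation. Thus $\delta J_p=0$ means $\delta x'=O(t^p)$.

For undamped standing waves, take the indices of Eq.~\ref{generic} and write $O=O_\nu$, $C=C_\kappa$. Up to sign, the entries of $OC$ and $OUC$ belong to $J_p$, so their variations vanish. Put $X=O^+\delta O$, where $+$ denotes the pseudoinverse. The first product gives $\delta O=OX$ and $\delta C=-XC$. The second then gives $\delta U+XU-UX=0$, so $\delta U=0$ and $X$ is diagonal. Consequently $a_is_i'(0)$ and $a_is_i''(0)$ do not vary, which forces $\delta a_i=0$ and $\delta\phi_i=0$.

For free phases, apply $Q(\partial_t)$ to $\delta x'=O(t^p)$. This gives
\begin{equation*}
\sum_i\Real\big(\delta\lambda_i\,\tilde b_ie^{\lambda_it}\big)=O(t^r),\qquad\tilde b_i=\lambda_iQ'(\lambda_i)b_i,
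\end{equation*}
with $r=p-2N$. Without damping, let each mode reach one detector, with at most $r$ modes per detector. Choosing phases with nonzero Wronskians forces $\delta\lambda=0$. With damping, the minors of this linear system are polynomials in $\tilde b_i$, $\lambda_i$ and their conjugates, which we may treat as independent variables. Assigning at most $r$ of the $2N$ exponentials to each detector gives Vandermonde blocks, so generically $\delta\lambda=0$ again. In both cases $\delta x'$ then solves $Q(\partial_t)\delta x'=0$ with zero initial data, and $\delta b_i=0$.

\textit{Damped Modes.} Damped standing waves do not admit the factorization of Eq.~\ref{factor}. Each mode has three parameters besides $a_i$, and counting equations suggests the exponent in Table~\ref{tab}. Such a count can be wrong: without damping it would give $N+\lceil2N/M\rceil$ for $M\le N$, which is too small when $M=2$ and $N$ is odd. To prove that it is right here, we specialize the parameters, as is done for secant varieties \cite{DF}.

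\stmt{Lemma 3.} Let $r\ge3$ and $3N\le Mr$. The following holds for generic complex $a_i$, $\lambda_i$ and $\mu_i$. If scalar functions $\psi_i$ satisfy $(\partial_t-\lambda_i)(\partial_t-\mu_i)^2\psi_i=0$ and $\sum_ia_i\psi_i=O(t^r)$, then all $\psi_i$ vanish.

\pf Parametrize each $\psi_i$ by its three initial values. The claim is then the injectivity of a matrix that is polynomial in $a_i$, $\lambda_i$ and $\mu_i$, so one example suffices. We take $\mu_i=\lambda_i$, so that $\psi_i$ is $e^{\lambda_it}$ times a polynomial of degree at most two. Call $(M,N,r)$ \textit{good} if such an example exists.

Deleting modes preserves goodness. Two good triples with the same $r$ can be added by using separate detectors. Also, if $(M,N,r)$ is good, so is $(M,N+M,r+3)$. To see this, shift all $\lambda_i$ by a common constant to make them nonzero, and add one mode with $\lambda=0$ on each detector. The operator $\partial_t^3$ removes the new modes and acts invertibly on the old ones. So the old modes vanish, and then the new ones do.

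It remains to reach $N=\lfloor Mr/3\rfloor$ for $r=3,4,5$. These triples are sums of the trivial $(1,1,r)$ and the following three, in which the $\lambda_i$ are distinct.

For $(3,4,4)$, let the detectors read $\psi_j-\psi_4$ with $j=1,2,3$. The functional $f\mapsto f(\partial_t)\psi_i(0)$ on cubic polynomials is then the same for all $i$. It annihilates the four cubics $(\zeta-\lambda_i)^3$, which form a basis. So it is zero, and all $\psi_i$ vanish.

For $r=5$, the relation $\psi_1-\psi_2=O(t^5)$ has a one-dimensional space of solutions, because $\psi_1-\psi_2$ is the general solution of an equation of order six. The Pad\'e approximant of the exponential identifies it:
\begin{equation}
\psi_1\propto\Big(1-\frac{d\,t}{2}+\frac{d^2t^2}{12}\Big)e^{\lambda_1t},\quad d=\lambda_1-\lambda_2. \label{pade}
\end{equation}
For $(2,3,5)$, let the detectors read $\psi_1-\psi_2$ and $\psi_1-\psi_3$. Then Eq.~\ref{pade} holds with two different values of $d$. So $\psi_1=0$, and the others vanish too.

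For $(3,5,5)$, let the detectors read $\psi_1-\psi_2$, $\psi_3-\psi_4$ and $\psi_1+\psi_3+\psi_5$, with $\lambda=(1,-1,4,2,0)$. By Eq.~\ref{pade}, $\psi_1=\alpha\Psi$ and $\psi_3=\beta e^{3t}\Psi$, where
\begin{equation*}
\Psi=(1-t+t^2/3)e^t=1-t^2/6+t^4/24+O(t^5).
\end{equation*}
Since $\psi_5$ is quadratic, the $t^3$ coefficient on the third detector is $4\beta$, so $\beta=0$. The $t^4$ coefficient is then $\alpha/24$, so $\alpha=0$. Hence all $\psi_i$ vanish. \done

We can now finish Lemma 2. Put $r=p-N$, $\mu_i=\bar\lambda_i$, $g_i=\lambda_ie^{\ii\phi_i}/2$ and $\rho_i=\bar g_i/g_i$. Then $x'=\sum_ig_ia_i(e^{\lambda_it}+\rho_ie^{\mu_it})$, and
\begin{align}
\delta x'=\sum_i\Big[&B_i\big(e^{\lambda_it}+\rho_ie^{\mu_it}\big)\nonumber\\
&+a_i\big(\alpha_ite^{\lambda_it}+(\beta_i+\beta_i't)e^{\mu_it}\big)\Big], \label{tangent}
\end{align}
where $B_i=\delta(g_ia_i)$, $\alpha_i=g_i\delta\lambda_i$, $\beta_i=g_i\delta\rho_i$ and $\beta_i'=\bar g_i\delta\mu_i$. These coefficients all vanish only if $\delta\theta=0$.

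The map from the coefficients to the first $p$ Taylor coefficients of Eq.~\ref{tangent} is linear, with entries polynomial in $(a,\lambda,\mu,\rho)$. A nonzero polynomial cannot vanish on the whole physical set, where $a$ is real, $\mu=\bar\lambda$ and $|\rho_i|=1$. We may therefore test injectivity at $\rho=0$, with independent generic $a$, $\lambda$ and $\mu$.

There the operator $\prod_j(\partial_t-\lambda_j)$ removes all the $B_i$. It maps $(\alpha_i,\beta_i,\beta_i')$ invertibly to a function $\psi_i$ in the span of $e^{\lambda_it}$, $e^{\mu_it}$ and $te^{\mu_it}$. If $\delta x'=O(t^{N+r})$, then $\sum_ia_i\psi_i=O(t^r)$, and Lemma 3 gives $\psi_i=0$. What remains is $\sum_iB_ie^{\lambda_it}=O(t^N)$, so $B_i=0$. This completes Lemma 2.

Only the two damped lower bounds remain. We first show that, generically, the kernel of $dJ_{p-1}$ contains a vector with $\delta\lambda\ne0$. For free phases, take the tangent to the curve in the proof of Theorem 3(b). For standing waves with $M\le N$, the kernel is nonzero because $M(p-1)<MN+3N$. For $M>N$, restrict the $\delta a_i$ to an $N$-dimensional space containing all the $a_i$. This leaves $N(N+3)$ unknowns and $N(N+2)$ equations, so the kernel is again nonzero.

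A kernel vector with $\delta\lambda=0$ has $\alpha_i=\beta_i'=0$ in Eq.~\ref{tangent}. The same test at $\rho=0$ reduces this restricted system to $\sum_ia_i\tilde\beta_ie^{\mu_it}=O(t^{r-1})$, where $\tilde\beta_i$ is a nonzero multiple of $\beta_i$. Since $r-1\ge\lceil N/M\rceil$, Vandermonde blocks show that it generically has only the zero solution. So every nonzero kernel vector has $\delta\lambda\ne0$.

We must still exclude the possibility that only the damping rates move. In both models, consider the involution
\begin{equation}
\lambda_i\to1/\bar\lambda_i,\qquad b_i\to\overline{b_i\lambda_i^{\,p}},
\end{equation}
where $b_i=a_ie^{\ii\phi_i}$ for standing waves. It preserves the standing-wave form and the signs of $\gamma_i$ and $\omega_i$. It exchanges $x^{(k)}(0)$ and $x^{(p-k)}(0)$ for $0<k<p$, so it carries kernels of $dJ_{p-1}$ to kernels.

Suppose that appending $\omega$ to $J_{p-1}$ did not raise the generic rank. Then at generic points all kernel vectors would have $\delta\omega=0$. Choose a generic point whose image is also generic. For each kernel vector there, both $\delta\lambda_i$ and $\delta\lambda_i/\bar\lambda_i^2$ are real. But $\bar\lambda_i^2$ is not real, since $\gamma_i\omega_i\ne0$. Hence $\delta\lambda=0$, a contradiction.

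So at a generic $\theta_0$, the map $J_{p-1}$ has locally constant rank and a kernel vector with $\delta\omega\ne0$. By the constant rank theorem, this vector is tangent to a smooth curve on which $J_{p-1}$ is constant. Taylor's formula gives Eq.~\ref{curve} along the curve, and Lemma 1 applies. This completes the proof of Theorem 1.

\textit{Collective Modes of a Trapped Condensate.} We illustrate the result with the example of Ref.~\cite{WZ}, treated in linear response. The dipole, quadrupole and breathing modes of a two-dimensional condensate have frequencies $1$, $\sqrt2$ and $2$ in trap units. At position $(r_1,r_2)$ their density profiles are $r_1$, $r_1^2-r_2^2$ and $r_1^2+r_2^2-\chi$, where the constant $\chi$ enforces number conservation. Place detectors inside the cloud at $(\varrho,0)$, $(0,\varrho)$ and $(-\varrho,0)$, with $\varrho^2\ne0,\chi$. Up to a scaling of its columns,
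\begin{equation}
A=\begin{pmatrix}1&1&1\\0&-1&1\\-1&1&1\end{pmatrix}.
\end{equation}
Since $\det A=-4$, three detectors give $\nu=1$. The first two rows have the kernel vector $(-2,1,1)$, which is not an eigenvector of $U$, so two detectors give $\nu=2$. The first detector alone gives $\nu=3$.

The modes are released from rest, and we treat their phases as unknown. If recording starts after a fixed delay $t_0$, then $\phi_i=\omega_it_0$. For $t_0$ outside a discrete set, all the Wronskians used above are nonzero, so $\kappa=3$. By Theorems 2 and 3, the optimal exponents for three, two and one detectors are $5$, $7$ and $9$. Methods that are exact for free phases have exponents of at least $7$, $8$ and $9$. With three detectors, the whole analysis consists of six block means and one $3\times3$ eigenvalue problem. With two detectors, no matrix can unmix the three modes as s-ICA requires, yet all three frequencies are recovered.

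If recording starts at the release, then all $\phi_i=0$ and $\kappa=6$. The optimal exponents rise to $8$, $10$ and $12$. When the recording time is the scarce resource, a short window should therefore be placed away from the moment of release.

\textit{Outlook.} We have found the optimal short-time error for extracting eigen-energies from a mixture of modes, for any number of detectors, with and without damping. With as many detectors as modes, each additional standing wave costs one power of $1/T$, while each additional mode with free phases costs two.

The results are analytical and concern scaling. The constants depend on the number of modes, their spacing and the mixing matrix, and can be large. We make no claim about numerical performance on windows of several periods, such as those simulated in Ref.~\cite{WZ}. For damped modes our estimator is a nonconvex fit, and the noise condition in Theorem 4 is stricter than the local one by a factor of $T$. We leave open whether this factor is necessary, and whether a direct algebraic method can reach the damped limit.

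\end{document}
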